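# The optimal effective Putinar theorem: joint dependence on degree and margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an Archimedean system of polynomial inequalities defining a set $S$. We prove that every polynomial of degree $d$ and norm at most $1$ that is at least $\varepsilon$ on $S$ has a Putinar certificate of degree $O(d\,\varepsilon^{-1/2}\log^2(3d/\varepsilon))$, with a constant depending only on the constraints. For Schmüdgen certificates one logarithm suffices. Both bounds are optimal simultaneously in $d$ and $\varepsilon$. We also prove that for a fixed problem in two variables one logarithm suffices for Putinar certificates. This determines the worst-case convergence rate of Lasserre's hierarchy in the plane.

## 1. Introduction

Let $g_1,\dots,g_r\in\mathbb R[x]=\mathbb R[x_1,\dots,x_n]$ and suppose $S=\{g_1\ge0,\dots,g_r\ge 0\}$ is nonempty. Put $g_0=1$ and $g_I=\prod_{i\in I}g_i$, and let $\Sigma$ be the cone of sums of squares. The truncated quadratic module and preordering are

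$$\mathcal Q_k=\Big\{\sum_{i=0}^r\sigma_ig_i:\ \sigma_i\in\Sigma,\ \deg\sigma_ig_i\le k\Big\},\qquad \mathcal P_k=\Big\{\sum_{I\subseteq[r]}\sigma_Ig_I:\ \sigma_I\in\Sigma,\ \deg\sigma_Ig_I\le k\Big\}.$$

Their unions over $k$ are $\mathcal Q$ and $\mathcal P$, and $\mathcal C$ denotes either one. Let $\|f\|=\max_{[-1,1]^n}|f|$. We use the normalization

$$b_J:=\prod_{j\in J}(1-x_j^2)\in\mathcal C\quad\text{for all }J\subseteq[n].\tag{H}$$

It follows from the assumption $1-|x|^2\in\mathcal Q$ of Baldi and Mourrain [BM], since $\Sigma+\Sigma\cdot(1-|x|^2)$ contains each $1-x_j^2$ and is closed under products. By the theorems of Putinar [Pu] and Schmüdgen [Sc], it also holds if $S\subset(-1,1)^n$ and, in the case $\mathcal C=\mathcal Q$, the module is Archimedean. So it can be arranged by scaling the variables.

For $d\ge1$ and $0<\varepsilon\le1$, let $\ell_{\mathcal C}(d,\varepsilon)$ be the least $k$ such that $\mathcal C_k$ contains every $f$ with

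$$\deg f\le d,\qquad \|f\|\le1,\qquad f\ge\varepsilon\text{ on }S.$$

### Previous results

Improving the exponential bound of Nie and Schweighofer [NS], Baldi and Mourrain [BM, Theorem 1.7] proved

$$\ell_{\mathcal Q}(d,\varepsilon)\le\gamma(n,g)\,d^{3.5nL}\varepsilon^{-2.5nL},$$

where $L\ge 1$ is the Łojasiewicz exponent of the constraints. The exponent of $1/\varepsilon$ was lowered to $7L+3$ by Baldi, Mourrain and Parusiński [BMP], and to $2L$ by Heijmans-Kuryatnikova, Vera and Zuluaga [HVZ]. These arguments pass through the quantity $(d^2/\varepsilon)^L$, so the exponent of $d$ also grows with $L$.

In October 2026 the dependence on $\varepsilon$ alone was determined.

- Zhao and Gan [ZG, Theorem 1.1] proved $\ell_{\mathcal Q}(d,\varepsilon)\le C(g,d)\,\varepsilon^{-1/2}\log^2(2/\varepsilon)$, with a matching example in three variables. They remove one logarithm when there are at most two inequality generators.
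- Taveira Blomenhofer et al. [B+] announced, with Lean proofs, the sharp orders $\varepsilon^{-1/2}\log^2(1/\varepsilon)$ for $\mathcal Q$ and $\varepsilon^{-1/2}\log(1/\varepsilon)$ for $\mathcal P$. Their constants depend on the polynomial being certified.

Unlike the theorem of [BM], these sharp bounds do not control the dependence on $d$. The constant $C(g,d)$ comes from applying the general Positivstellensatz and quantifier elimination to all polynomials of degree $d$.

### New results

Throughout, $\Lambda=\log(3d/\varepsilon)\ge1$.

**Theorem 1.** *Assume (H) for the cone in question. There is a constant $C=C(n,g)$ such that for all $d\ge1$ and $0<\varepsilon\le1$,*

$$\ell_{\mathcal Q}(d,\varepsilon)\le C\,\frac{d}{\sqrt\varepsilon}\,\Lambda^2,\qquad \ell_{\mathcal P}(d,\varepsilon)\le C\,\frac{d}{\sqrt\varepsilon}\,\Lambda .$$

Up to logarithms, the exponents $3.5nL$ and $2.5nL$ of [BM] thus become $1$ and $1/2$, under the same hypotheses and with the same norm. The bounds are optimal, including the logarithms.

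**Theorem 2.** *There are absolute constants $c,\varepsilon_0>0$ such that for all $d\ge2$ and $0<\varepsilon\le\varepsilon_0$:*

*(a) for $g=\big(xt,\ yt,\ (x^2-t^2)(xy+t^{12}),\ 1-x^2-y^2-t^2\big)$, one has $\ell_{\mathcal Q}(d,\varepsilon)\ge c\,d\,\varepsilon^{-1/2}\Lambda^2$;*

*(b) for $g=\big((x^2-t^2)(x^2+t^6),\ 1-x^2-t^2\big)$, one has $\ell_{\mathcal P}(d,\varepsilon)\ge c\,d\,\varepsilon^{-1/2}\Lambda$.*

The examples extend to higher dimensions: add variables to the ball constraint, and set them to zero in any certificate. In particular, at a fixed small margin the worst-case Putinar degree for $n\ge3$ is $\Theta(d\log^2d)$.

**Corollary 3.** *Assume (H) for $\mathcal Q$. There is $C=C(n,g)$ with the following property. Let $k\ge3$ and $k\ge Cd\log^2k$, and put $E=Cd^2(\log k)^4/k^2$.*

*(i) If $\deg f\le d$, then $f-\min_Sf+E\|f\|\in\mathcal Q_k$.*

*(ii) If a linear functional $\mathcal L$ is nonnegative on $\mathcal Q_k$ and $\mathcal L(1)=1$, then some probability measure $\mu$ on $S$ satisfies $|\mathcal L(f)-\int f\,d\mu|\le E\|f\|$ for all $f$ of degree at most $d$.*

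Our last result improves the dependence on $\varepsilon$ itself in the plane, for any number of constraints.

**Theorem 4.** *Let $n=2$, let $\mathcal Q$ be Archimedean, and let $f\ge0$ on $S$. There is $C=C(f,g)$ such that for all $0<\varepsilon\le1$ we have $f+\varepsilon\in\mathcal Q_k$ with $k\le C\varepsilon^{-1/2}\log(3/\varepsilon)$. This order is attained.*

Henrion and Safey El Din [HS] proved the rate $k^{-2}$ for $n=1$ and asked about the precise role of the dimension. The worst-case error of Lasserre's hierarchy at degree $k$, for a fixed problem, is now known in every dimension:

| Dimension | Worst-case error | Source |
|---|---|---|
| $n=1$ | $k^{-2}$ | [HS] |
| $n=2$ | $k^{-2}\log^2k$ | Theorem 4 (the lower bound is already in [B+]) |
| $n\ge3$ | $k^{-2}\log^4k$ | [ZG], [B+] |

We do not make $C(n,g)$ explicit. We also leave open whether Theorem 4 holds uniformly in $f$.

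### Method and credit

The proof of Theorem 1 follows the three stages of [ZG]:

1. Find a Stengle certificate of polynomial size.
2. Remove products of constraints by rational approximation in the spirit of Newman [Ne].
3. Remove the denominator with Chebyshev polynomials, whose use in this subject goes back to Stengle [St].

Lemma 8 is essentially [ZG, Lemma 4.1]. Lemmas 10 and 11 are polynomial versions of the other two stages.

The new step is Proposition 9. We apply the Positivstellensatz only to trigonometric polynomials of degree one that majorize $f$, and we glue the resulting certificates by a partition of unity made of squares. The non-explicit constants therefore do not depend on $d$.

The examples in Theorem 2 are two-sided variants of those in [ZG] and [B+]. The two-sided geometry forces the factor $d$. Theorem 4 rests on a different idea: we refute the constraints on a generic level curve of $f$.

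## 2. Preliminaries

In Sections 2–4, $C$ denotes constants that depend only on $n$ and $g$ and may change from line to line. We use the following standard facts; see [BE] for the first three.

**(F1) Markov and Bernstein.** A univariate polynomial of degree at most $k$ satisfies $\|p'\|\le k^2\|p\|$ on $[-1,1]$. A trigonometric polynomial of degree at most $k$ satisfies $\|F'\|\le k\|F\|$.

**(F2) Lukács.** If a univariate $p$ is nonnegative on $[a,b]$, then $p=s_0+(t-a)s_1+(b-t)s_2$, where the $s_i$ are sums of squares of degree at most $\deg p+1$.

**(F3) Chebyshev.** We have $|T_m|\le1$ on $[-1,1]$, $T_m$ increases on $[1,\infty)$, and $T_m(1+2u)\ge\frac12e^{m\sqrt u}$ for $0\le u\le1$. If $\deg p\le m$ and $|p|\le1$ on $[-1,1]$, then $|p(t)|\le(|t|+\sqrt{t^2-1})^m$ for $|t|\ge1$.

**(F4) Krivine–Stengle with a degree bound** [LPR]. If a system of polynomial equations and weak inequalities has no real solution, then $-1$ lies in the preordering generated by the inequalities, modulo the equations. The degree of this identity is bounded in terms of the number of variables and the number and degrees of the polynomials.

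**(F5) Putinar** [Pu]. If $\mathcal Q$ is Archimedean, it contains every polynomial that is strictly positive on $S$.

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^n$. A trigonometric polynomial on $\mathbb T$ has *degree at most $k$* if its frequencies lie in $[-k,k]^n$. Its norm is the sup norm. Let $\Sigma^{\mathbb T}_k$ be the cone of sums of squares of real trigonometric polynomials of degree at most $k$. This cone is closed and translation invariant. For $p\in\mathbb R[x]$ put $\hat p(\theta)=p(\cos\theta_1,\dots,\cos\theta_n)$.

Let $\mathcal B_k$ be the set of sums $\sum_J\sigma_Jb_J$ with $\sigma_J\in\Sigma$ and $\deg\sigma_Jb_J\le k$. Then $\mathcal B_k\mathcal B_l\subseteq\mathcal B_{k+l}$, and (H) gives $\mathcal B_k\subseteq\mathcal C_{k+C}$.

The first lemma is an instance of the polynomial kernel method [FF, LS].

**Lemma 5.** *If $F$ is a real trigonometric polynomial of degree at most $k$ and $\beta\ge2\|F\|$, then $\beta\pm F\in\Sigma^{\mathbb T}_{Ck}$.*

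*Proof.* We may assume $k\ge1$. Let $K(\theta)$ be the Jackson kernel, that is, the multiple of $\prod_j\big(\sum_{|l|\le m}e^{il\theta_j}\big)^4$ with integral $1$. It is even, lies in $\Sigma^{\mathbb T}_{2m}$, and has second moments $O(m^{-2})$. Taylor's formula and Bernstein's inequality give

$$\|K*G-G\|\le C(k/m)^2\|G\|$$

for all $G$ of degree at most $k$. Choose $m=O(k)$ so that the factor is at most $1/2$. Convolution with $K$ is then invertible on this space, and $F=K*G$ with $\|G\|\le2\|F\|$. Hence $\beta\pm F=\int(\beta\pm G(y))K(\cdot-y)\,dy\in\Sigma^{\mathbb T}_{2m}$. ∎

Let $\operatorname{Av}$ denote the average over the $2^n$ sign changes $\theta_j\mapsto\pm\theta_j$.

**Lemma 6.** *If $\tau\in\Sigma^{\mathbb T}_k$ with $k\ge1$, then $\operatorname{Av}\tau=\sum_J\hat\sigma_J\hat b_J$, where $\sigma_J\in\Sigma$, $\deg\sigma_Jb_J\le2nk$ and $\|\sigma_J\|\le(2k)^{2n}\|\tau\|$.*

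*Proof.* A trigonometric polynomial of degree at most $k$ can be written $H=\sum_J\hat h_J\prod_{j\in J}\sin\theta_j$, and then $\operatorname{Av}H^2=\sum_J\hat h_J^2\hat b_J$. This gives the representation, with each $\sigma_Jb_J$ of degree at most $2k$ in each variable. All terms are nonnegative on the cube, so $\|\sigma_Jb_J\|\le\|\tau\|$.

If $p=(1-t^2)q$ has degree at most $2k$, then on $(-1,1)$

$$|q(t)|\le|p(t)|/(1-|t|)\le\|p'\|\le(2k)^2\|p\|.$$

Apply this in each variable $x_j$ with $j\in J$. ∎

Lemmas 5 and 6 together give, for $p\in\mathbb R[x]$,

$$\deg p\le k,\quad\beta\ge2\|p\|\quad\Longrightarrow\quad\beta\pm p\in\mathcal B_{Ck}.\tag{1}$$

## 3. A certificate with a small denominator

Put $\rho(\theta)=\sum_j(2-2\cos\theta_j)$ and $\rho_y=\rho(\cdot-y)$. Since $2\pm2\cos\theta_j=(1\pm\cos\theta_j)^2+\sin^2\theta_j$, both $\rho_y$ and $4n-\rho_y$ lie in $\Sigma^{\mathbb T}_1$.

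**Lemma 7 (a certified Taylor majorant).** *Let $F$ be a real trigonometric polynomial of degree at most $d$ with $\|F\|\le1$. For each $y\in\mathbb T$ there is a trigonometric polynomial $A_y$ of degree at most $1$ such that*

$$A_y\ge F\text{ on }\mathbb T,\qquad F-A_y+32nd^2\rho_y\in\Sigma^{\mathbb T}_{Cd},\qquad\|A_y\|\le129n^2d^2 .$$

*Proof.* We may take $y=0$. Let $\xi_1,\dots,\xi_{2n}$ be the functions $\cos\theta_j-1$ and $\sin\theta_j$, so that $\sum_\mu\xi_\mu^2=\rho$.

We claim that every real $G$ of degree at most $d$ can be written

$$G=G(0)+\sum_\mu\xi_\mu G_\mu,\qquad\deg G_\mu\le d,\quad\|G_\mu\|\le2d\|G\|.$$

The difference $G(\theta_1,\dots,\theta_j,0,\dots,0)-G(\theta_1,\dots,\theta_{j-1},0,\dots,0)$ vanishes at $\theta_j=0$. So it equals $(e^{i\theta_j}-1)H_j$ for a complex trigonometric polynomial $H_j$ of degree at most $d$. By Bernstein's inequality, for $|\theta_j|\le\pi$ the difference has modulus at most $d\|G\||\theta_j|\le2d\|G\||e^{i\theta_j}-1|$. Thus $\|H_j\|\le2d\|G\|$. Taking real parts and summing over $j$ proves the claim.

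Applying the claim twice gives

$$F=A+\sum_{\mu,\nu}\xi_\mu\xi_\nu F_{\mu\nu},\qquad\deg A\le1,\quad\deg F_{\mu\nu}\le d,\quad\|F_{\mu\nu}\|\le4d^2.$$

Let $\beta=8d^2$. By Lemma 5,

$$\tfrac\beta2(\xi_\mu^2+\xi_\nu^2)\pm\xi_\mu\xi_\nu F_{\mu\nu}=\tfrac14(\beta\pm F_{\mu\nu})(\xi_\mu+\xi_\nu)^2+\tfrac14(\beta\mp F_{\mu\nu})(\xi_\mu-\xi_\nu)^2\in\Sigma^{\mathbb T}_{Cd}.$$

Summing over $\mu,\nu$ gives $16nd^2\rho\pm(F-A)\in\Sigma^{\mathbb T}_{Cd}$. So $A_0=A+16nd^2\rho$ has the first two properties. They imply the third, because $\rho\le4n$. ∎

Let $\hat S=\{\theta\in\mathbb T:\hat g_i(\theta)\ge0\text{ for all }i\}$.

**Lemma 8.** *There are $D$ and $\nu$, depending only on $n$ and $g$, with the following property. Let $0<\delta\le\frac12$, and let $A$ be a real trigonometric polynomial of degree at most $1$ with $\|A\|\le1$ and $A\ge\delta$ on $\hat S$. Then*

$$(1+\sigma)A=\sum_I\tau_I\hat g_I$$

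*for some $\sigma,\tau_I\in\Sigma^{\mathbb T}_D$ of norm at most $\delta^{-\nu}$.*

*Proof.* Let $\mathcal A_\delta$ be the compact set of these $A$. Regard $\mathbb T$ as an algebraic subset of $\mathbb R^{2n}$. The system $\hat g_i\ge0$, $-A\ge0$ has no solution on it. By (F4),

$$pA=1+q,\tag{2}$$

where $p$ and $q$ are combinations of the $\hat g_I$ with multipliers in $\Sigma^{\mathbb T}_{D_0}$, and $D_0$ is independent of $A$ and $\delta$.

If $A'$ has degree at most $1$ and $\|2p(A'-A)\|\le\frac12$, then

$$2pA'=1+2q+\big(1+2p(A'-A)\big).$$

By Lemma 5 the last bracket lies in $\Sigma^{\mathbb T}_{D_1}$, with $D_1\ge D_0$ independent of $A$ and $\delta$. So all $A'$ near $A$ have identities of type (2) with uniformly bounded multipliers in $\Sigma^{\mathbb T}_{D_1}$.

Let $M(\delta)$ be the infimum of all $M$ such that every $A\in\mathcal A_\delta$ has an identity (2) with multipliers in $\Sigma^{\mathbb T}_{D_1}$ of norm at most $M$. It is finite by compactness. It is nonincreasing, and it is semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function of one variable grows at most polynomially [BCR, §2.6]. Hence $M(\delta)<\delta^{-\nu_1}$ on $(0,\frac12]$ for some $\nu_1$.

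Take an identity (2) with this bound. Since $2p=1+q+(2-A)p$, we have

$$2p^2A=2p(1+q)=1+q',\qquad q'=2q+q^2+(2-A)p(1+q).$$

Here $2-A\in\Sigma^{\mathbb T}_C$ by Lemma 5. With $\sigma=\frac12p^2(A-1)^2$ we get

$$(1+\sigma)A=\tfrac14(A+1)^2+\tfrac14(A-1)^2q'.$$

Expanding the right side takes a bounded number of sums and products, which gives the stated bounds. ∎

**Proposition 9.** *Let $\deg f\le d$, $\|f\|\le1$ and $f\ge0$ on $S$. Let $0<\varepsilon\le1$ and $k_*=d\varepsilon^{-1/2}\Lambda$. Then*

$$w\,(f+3\varepsilon)=\sum_{I,J}\sigma_{I,J}\,g_Ib_J,$$

*where $w\in1+\mathcal B_{Ck_*}$, the $\sigma_{I,J}\in\Sigma$ have degree at most $Ck_*$, and $\|w\|,\|\sigma_{I,J}\|\le e^{C\Lambda}$.*

*Proof.* **Local certificates.** Let $F=\hat f$ and take $A_y$ from Lemma 7. Then $A_y\ge F\ge0$ on $\hat S$. Apply Lemma 8 to $(A_y+\varepsilon)/(130n^2d^2)$ with $\delta=\varepsilon/(130n^2d^2)$. This gives

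$$w_y(A_y+\varepsilon)=\sum_I\tau_{y,I}\,\hat g_I,\qquad w_y\in1+\Sigma^{\mathbb T}_D,\quad\tau_{y,I}\in\Sigma^{\mathbb T}_D,\tag{3}$$

with $\|w_y\|,\|\tau_{y,I}\|\le M:=e^{C\Lambda}$ for all $y$.

**A partition of unity.** Let $m=\lceil C_1k_*\rceil$, with $C_1\ge1$ to be chosen. Put

$$u_0=\frac{\varepsilon}{32nd^2},\qquad\kappa(u)=T_m\Big(1+\frac{u_0-u}{2n}\Big)^2 .$$

Let $Y\subset\mathbb T$ be the grid of $(2m+1)^n$ points whose coordinates are multiples of $2\pi/(2m+1)$. Since $\kappa(\rho)$ has degree at most $2m$, the sum $\sum_{y\in Y}\kappa(\rho_y)$ is a constant $Z$. Evaluating at $0$ and using (F3),

$$Z\ge\kappa(0)\ge\tfrac14\exp\big(m\sqrt\varepsilon/(6nd)\big)\ge\tfrac14e^{C_1\Lambda/(6n)}.$$

The functions $K_y=\kappa(\rho_y)/Z$, for $y\in Y$, are squares and sum to $1$.

We have $\kappa\le1$ on $[u_0,4n]$, so $\kappa(u)(u_0-u)+4n\ge0$ on $[0,4n]$. Apply (F2), substitute $u=\rho_y$ and multiply by $32nd^2/Z$. This gives

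$$K_y(\varepsilon-32nd^2\rho_y)+\gamma\in\Sigma^{\mathbb T}_{Cm},\qquad\gamma:=128n^2d^2/Z.$$

Adding $K_y$ times the certificate of Lemma 7, and using $m\ge d$, we obtain

$$E_y:=K_y(F-A_y+\varepsilon)+\gamma\in\Sigma^{\mathbb T}_{Cm}.$$

Since $|Y|\le C_1^ne^{C\Lambda}$, the lower bound for $Z$ lets us fix $C_1=C_1(n,g)$ so that

$$2\gamma|Y|M\le\varepsilon.\tag{4}$$

**Gluing.** Put $W=\sum_{y\in Y}K_yw_y$. Then $W\in1+\Sigma^{\mathbb T}_{Cm}$ and $\|W\|\le M$. We have the identity

$$W(F+3\varepsilon)=\sum_yK_yw_y(A_y+\varepsilon)+\sum_yw_yE_y+\varepsilon(W-1)+\Big(\varepsilon-\gamma\sum_yw_y\Big).$$

The last term is a sum of squares of bounded degree, by (4) and Lemma 5. Substituting (3) in the first term gives

$$W(F+3\varepsilon)=\sum_I\tau_I\hat g_I,\qquad\tau_I\in\Sigma^{\mathbb T}_{Ck_*}.$$

For $I\ne\emptyset$ we have $\tau_I=\sum_yK_y\tau_{y,I}$, so $\|\tau_I\|\le M$. The identity itself then gives $\|\tau_\emptyset\|\le CM$.

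Finally apply $\operatorname{Av}$. The functions $F$ and $\hat g_I$ are invariant under sign changes, so Lemma 6, applied to $W-1$ and to the $\tau_I$, gives the required identity on the cube and hence in $\mathbb R[x]$. The norm bounds follow because $k_*\le e^{2\Lambda}$. ∎

## 4. Proof of Theorem 1

### Removing products

Assume (H) for $\mathcal Q$. Call $a\in\mathbb R[x]$ *tame* if there is a constant $C_a$ such that for each integer $N\ge1$ some $W\in1+\Sigma$ satisfies

$$\deg W\le C_aN,\qquad\|W\|\le e^{C_aN^2},\qquad W\,(a+2^{-N})\in\mathcal Q_{C_aN}.$$

Elements of $\mathcal Q$ are tame, with $W=1$. Positive multiples of tame polynomials are tame, as one sees by shifting $N$.

**Lemma 10.** *A product of tame polynomials is tame. In particular, every $g_Ib_J$ is tame.*

*Proof.* Let $a,b$ be tame. We may assume $\|a\|,\|b\|\le\frac14$. Constants in this proof may depend on $a$ and $b$. Let $N\ge3$ and $\delta=2^{-N}$. Define univariate polynomials

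$$V(t)=\prod_{j=-3}^{N+2}(1+4^jt^2),\qquad U(t)=V(t)\sum_{j=-3}^{N+2}\frac{2^j}{1+4^jt^2}.$$

Both are polynomials in $t^2$ with nonnegative coefficients. Moreover $U(0)\ge1$ and $U(1)\le e^{CN^2}$.

We have $tU/V=\sum_j\phi(2^jt)$ with $\phi(s)=s/(1+s^2)$. For $s>0$ we have $\phi(s)\le\min(\frac12,s,\frac1s)$, so $tU/V\le3$ on $\mathbb R$. For $t\in[\delta,1]$, six consecutive numbers $2^jt$ lie in the six dyadic intervals between $\frac18$ and $8$. So for such $t$,

$$tU/V\ge2\big(\tfrac8{65}+\tfrac4{17}+\tfrac25\big)>\tfrac32.$$

Therefore $h=3V-tU$ is nonnegative on $\mathbb R$, hence a sum of squares, and $p=tU-\frac32V$ is nonnegative on $[\delta,1]$.

Put $u=a+2\delta$ and $v=b+2\delta$, so that $\|u\|,\|v\|\le\frac12$. Let $W_0$ be the product of the multipliers for $a$ and $b$ at level $N$. Then $W_0(u-\delta)\in\mathcal Q_{CN}$, and $1-u\in\mathcal Q_C$ by (1). By (F2), $W_0\,p(u)\in\mathcal Q_{CN}$. Likewise $W_0\,p(v)\in\mathcal Q_{CN}$. Now use the identity

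$$U(u)U(v)\,uv=h(u)h(v)+3V(v)p(u)+3V(u)p(v).$$

It shows that $Wuv\in\mathcal Q_{CN}$ for $W=W_0U(u)U(v)\in1+\Sigma$. This $W$ has degree at most $CN$ and norm at most $e^{CN^2}$.

Finally $\|uv-ab\|\le2\delta$, so $ab+4\delta-uv\in\mathcal Q_C$ by (1). Hence $W(ab+2^{2-N})\in\mathcal Q_{CN}$. ∎

### Removing the denominator

**Lemma 11.** *Assume (H) for $\mathcal C$. Let $\deg p\le d$, $\|p\|\le\frac12$, $w\in1+\mathcal B_k$ and $wp\in\mathcal C_k$. Then for $0<\eta\le1$ we have $p+\eta\in\mathcal C_\ell$ with*

$$\ell\le C\big(k+d\,\eta^{-1/2}\log(3\|w\|)\big).$$

*Proof.* Let $M=2\|w\|\ge2$. By (1), $M-w\in\mathcal B_{Ck}$ and $1\pm p\in\mathcal B_{Cd}$. Put

$$m=\lceil\eta^{-1/2}\log(4M)\rceil,\qquad a(t)=T_m(1-2t)^2/M.$$

By (F3), $a\ge1$ on $[-1,-\eta]$ and $a\le1/M$ on $[0,1]$. For $\lambda\in\{1,M\}$, the polynomial $u_\lambda(t)=t+\eta-\lambda\,t\,a(t)$ is therefore nonnegative on each of $[-1,-\eta]$, $[-\eta,0]$ and $[0,1]$. By (F2), $u_\lambda(p)\in\mathcal B_{Cdm}$. We conclude with the identity

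$$p+\eta=a(p)\,wp+\frac{M-w}{M-1}\,u_1(p)+\frac{w-1}{M-1}\,u_M(p).$$

The first term lies in $\mathcal C_{k+2dm}$, and the other two lie in $\mathcal B_{C(k+dm)}$. ∎

### Conclusion

*Proof of Theorem 1.* Let $\deg f\le d$, $\|f\|\le1$ and $f\ge\varepsilon$ on $S$. Put $f_0=(f-\varepsilon)/2$ and $\eta=\varepsilon/16$. Proposition 9 applied to $(f_0,\eta)$ gives

$$w(f_0+3\eta)=\sum_{I,J}\sigma_{I,J}g_Ib_J,$$

with degrees at most $Ck_*$ and norms at most $e^{C\Lambda}$. Let $p=(f_0+4\eta)/4$. Then $\|p\|\le\frac12$ and $p+\eta=f/8$.

*The preordering.* By (H), $wp\in\mathcal P_{Ck_*}$. Lemma 11 gives $f\in\mathcal P_\ell$ with $\ell\le Cd\varepsilon^{-1/2}\Lambda$.

*The quadratic module.* Let $\sigma=\sum_{I,J}\sigma_{I,J}$, and choose an integer $1\le N\le C\Lambda$ with $2^{1-N}\|\sigma\|\le\eta$. Let $W\in1+\Sigma$ be the product of the level-$N$ multipliers of the tame polynomials $g_Ib_J$. Then

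$$Ww\,(f_0+4\eta)=\sum_{I,J}\sigma_{I,J}\,W(g_Ib_J+2^{-N})+W\big[\eta(w-1)+(\eta-2^{-N}\sigma)\big].$$

By (1) the square bracket lies in $\mathcal B_{Ck_*}$, so $Wwp\in\mathcal Q_{Ck_*}$. Also $Ww\in1+\mathcal B_{Ck_*}$ and $\|Ww\|\le e^{C\Lambda^2}$. Lemma 11 gives $f\in\mathcal Q_\ell$ with $\ell\le Cd\varepsilon^{-1/2}\Lambda^2$. ∎

*Proof of Corollary 3.* Let $C_0\ge1$ be the constant of Theorem 1 and put $\varepsilon=(9C_0d\log^2k/k)^2$. If $k\ge16C_0d\log^2k$, then $\varepsilon\le\frac13$. Also $\Lambda\le3\log k$, so $\ell_{\mathcal Q}(d,\varepsilon)\le k$. For $\|f\|\le1$ this gives $(f-\min_Sf)/3+\varepsilon\in\mathcal Q_k$, which proves (i).

It follows that

$$\max_{\deg f\le d,\ \|f\|\le1}\ \min_\mu\Big(\int f\,d\mu-\mathcal L(f)\Big)\le3\varepsilon,$$

where $\mu$ ranges over probability measures on $S$. Their truncated moment vectors form a compact convex set. The minimax theorem and the symmetry $f\mapsto-f$ give (ii). ∎

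## 5. Proof of Theorem 2

Put $\eta=40\sqrt\varepsilon/d$. By taking $\varepsilon_0$ small, we may assume that $\eta$ is below any given absolute constant, that $d\le1/\eta$, and that $\log(1/\eta)\ge\Lambda/3$. Let $z$ be the point with $t=\eta$ and all other coordinates zero.

In both examples $|x|\ge|t|$ on $S$. In (b) this is immediate. In (a), $t\ne0$ forces $xy\ge0$, hence $xy+t^{12}>0$ and $x^2\ge t^2$. So every $X\in S$ satisfies

$$|X-z|^2\ge t^2+(t-\eta)^2\ge\eta^2/2.$$

### The test polynomial

Let $N=\lfloor d/2\rfloor+1\ge2$. Define a polynomial $\psi$ of degree $N-1$ by

$$\psi(\sin^2\vartheta)=1-\Big(\frac{\sin N\vartheta}{N\sin\vartheta}\Big)^2=\frac2{N^2}\sum_{j,l=1}^N\sin^2((j-l)\vartheta).$$

For $0\le\vartheta\le\pi/(2N)$, the right side is at least $4(N^2-1)\vartheta^2/(3\pi^2)\ge N^2\vartheta^2/10$. For $\pi/(2N)\le\vartheta\le\pi/2$, we have $N\sin\vartheta\ge\sqrt2$. Hence

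$$\min(\tfrac12,\ d^2s/40)\le\psi(s)\le1\qquad(0\le s\le1).$$

The polynomial $f(X)=\psi(|X-z|^2/8)-\varepsilon$ therefore satisfies

$$\deg f\le d,\qquad\|f\|\le1,\qquad f\ge\varepsilon\text{ on }S,\qquad f(z)=-\varepsilon\le-\eta^3 .$$

It suffices to show that any certificate for $f$ has degree $k\ge c\,\eta^{-1}\log^2(1/\eta)$ in case (a), and $k\ge c\,\eta^{-1}\log(1/\eta)$ in case (b).

We use the following estimate for a univariate polynomial $p$ of degree at most $k$, where $0<2a\le b$:

$$|p(0)|\le e^{2ka/b}\max_{a\le|s|\le b}|p(s)|.\tag{5}$$

To prove it, write the even part of $p$ as a polynomial in $s^2$ and apply (F3) on $[a^2,b^2]$. The resulting factor is at most $\big(\frac{b+a}{b-a}\big)^{k/2}\le e^{2ka/b}$.

### Case (b)

If $f\in\mathcal P_k$, then $f=A+g_1B$ with $A,B\ge0$ on the unit disc and $\deg B\le k$. For $t=\eta$ and $2\eta\le|x|\le\frac12$ we have $g_1\ge\eta^4$, so $0\le B\le\eta^{-4}$ there. By (5), $B(z)\le\eta^{-4}e^{8k\eta}$. Since $g_1(z)=-\eta^8$,

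$$-\eta^3\ge f(z)\ge-\eta^4e^{8k\eta}.$$

Thus $k\ge\log(1/\eta)/(8\eta)$.

### Case (a)

Suppose $f=\sum_{i=0}^4g_i|h_i|^2$ is a certificate of degree at most $k$, where each $h_i$ is a vector of polynomials. We may assume $k\le\eta^{-2}$, since otherwise we are done.

**Step 1: the size of the multipliers.** Let $|x|,|y|\le\eta$ and $4\eta\le|s|\le\frac14$. The point $(x+2s,\ y+s,\ \eta+s)$ is $s$ times a point of $[\frac74,\frac94]\times[\frac34,\frac54]^2$. All the $g_i$ are at least $\eta^4$ at this point, so $|h_i|^2\le\eta^{-4}$ there. By (5),

$$|h_i(x,y,\eta)|^2\le M:=\eta^{-4}e^{32k\eta}\qquad(|x|,|y|\le\eta).$$

For a polynomial $p$ write $p^\flat(u,v)=p(\eta^6u,\eta^6v,\eta)=\sum_\alpha p^\flat_\alpha u^{\alpha_1}v^{\alpha_2}$. Apply Markov's inequality repeatedly, to $h_i$ on $[-\eta,\eta]^2$ and to $f$ on $[-1,1]^2$. (For vectors, apply it to scalar products with unit vectors.) Since $k\le\eta^{-2}$ and $d\le\eta^{-1}$, we get

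$$|h^\flat_{i,\alpha}|\le\sqrt M\,\eta^{|\alpha|},\qquad|f^\flat_\alpha|\le\eta^{4|\alpha|}.\tag{6}$$

The constraints become

$$g_1^\flat=\eta^7u,\qquad g_2^\flat=\eta^7v,\qquad g_4^\flat=1-\eta^2-\eta^{12}(u^2+v^2),$$
$$g_3^\flat=\eta^{14}\big(-uv-1+\eta^{10}(u^3v+u^2)\big).$$

**Step 2: a separating functional.** Write $\langle\alpha\rangle=\alpha_1^2+\alpha_2^2$ and define

$$\mathcal L(u^{\alpha_1}v^{\alpha_2})=(-1)^{\alpha_1\alpha_2}\,16^{\langle\alpha\rangle}.$$

These are log-normal moments, with the sign pattern of the semiordering used by Jacobi and Prestel [JP].

For $h\in\mathbb R[u,v]$ and $\gamma\in\mathbb N^2$, put $N_\gamma=\sum_\alpha h_\alpha^2\,16^{\langle2\alpha+\gamma\rangle}$. We have

$$\langle\alpha+\beta+\gamma\rangle=\tfrac12\langle2\alpha+\gamma\rangle+\tfrac12\langle2\beta+\gamma\rangle-\langle\alpha-\beta\rangle,\qquad\sum_{\lambda\in\mathbb Z^2\setminus\{0\}}16^{-\langle\lambda\rangle}<\tfrac12 .$$

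Bounding the off-diagonal terms by the arithmetic–geometric mean inequality gives

$$\big|\mathcal L(u^{\gamma_1}v^{\gamma_2}h^2)-(-1)^{\gamma_1\gamma_2}N_\gamma\big|\le\tfrac12N_\gamma.\tag{7}$$

Let $m$ be the largest integer with $16^{16m+16}\le\eta^{-1/2}$. Then $m\ge c\log(1/\eta)$. If $\deg h\le m$ and $|\gamma|\le4$, then $N_\gamma\le\eta^{-1/2}N_0$. Also $N_{(1,1)}\ge256N_0$. So (7) gives

$$\mathcal L(g_3^\flat h^2)\ge\eta^{14}\big(128-\tfrac32-3\eta^9\big)N_0\ge0,\qquad\mathcal L(g_4^\flat h^2)\ge\big(\tfrac12(1-\eta^2)-3\eta^{11}\big)N_0\ge0 .$$

For $i=0,1,2$, the inequality $\mathcal L(g_i^\flat h^2)\ge0$ is immediate from (7). Finally,

$$|\mathcal L(u^{\alpha_1}v^{\alpha_2})|\le\eta^{-|\alpha|/2}\qquad(|\alpha|\le2m+4).\tag{8}$$

**Step 3: truncation.** Let $H_i$ be the part of $h_i^\flat$ of degree at most $m$, and let $G=\sum_ig_i^\flat|H_i|^2$. Then $\deg G\le2m+4$ and $\mathcal L(G)\ge0$. Moreover $G_\alpha=f^\flat_\alpha$ for $|\alpha|\le m$.

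The norm $\|p\|_*=\sum_\alpha|p_\alpha|(2\eta)^{-|\alpha|}$ is submultiplicative. We have $\|g_i^\flat\|_*\le1$, and $\|H_i\|_*\le4\sqrt M$ by (6). Hence $\|G\|_*\le80M$. Split $\mathcal L(G)$ into the terms with $\alpha=0$, with $1\le|\alpha|\le m$, and with $|\alpha|>m$. By (6) and (8),

$$0\le\mathcal L(G)\le-\eta^3+\sum_{\alpha\ne0}\eta^{7|\alpha|/2}+80M(2\sqrt\eta)^{m+1}\le-\tfrac12\eta^3+80M\eta^{(m+1)/4}.$$

Therefore $160\,e^{32k\eta}\ge\eta^{7-(m+1)/4}$. Since $m\ge c\log(1/\eta)$, this gives $k\ge c'\eta^{-1}\log^2(1/\eta)$ for small $\eta$. ∎

## 6. Proof of Theorem 4

In this section constants depend on $f$ and $g$. After scaling the variables and $f$, we may assume $S\subset(-1,1)^2$ and $f<1$ on $S$. It suffices to certify $f+2\varepsilon$ for small $\varepsilon$.

A *semiordering* of a field $K$ is a quadratic module $P$ with $P\cup-P=K$ and $P\cap-P=\{0\}$. We use two classical facts.

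**(F6)** If $\mathcal M$ is a quadratic module of a commutative $\mathbb R$-algebra $A$ and $-1\notin\mathcal M$, then for some prime ideal $\mathfrak p$ the image of $\mathcal M$ lies in a semiordering of $\operatorname{Frac}(A/\mathfrak p)$ [Ma, Chapter 5].

**(F7)** Every semiordering of a field of transcendence degree at most $1$ over a real closed field is an ordering [Pr, §9].

### Step 1: a refutation on the generic level curve

Let $R$ be the real closed field of real Puiseux series in a positive infinitesimal $t$. Let $\mathcal M\subset R[x_1,x_2]$ be the sum of the ideal $(f+t)$ and the quadratic module generated by the $g_i$.

Suppose $-1\notin\mathcal M$. The prime $\mathfrak p$ of (F6) contains the nonzero polynomial $f+t$, so its residue field has transcendence degree at most $1$ over $R$. By (F7), the system $g_i\ge0$, $f<0$ has a solution in an ordered extension field of $\mathbb R$. By Tarski's principle it has a real solution, a contradiction. Hence

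$$-1=\sum_{i=0}^rg_i|h_i|^2+\lambda\,(f+t)$$

for some $\lambda\in R[x]$ and vectors $h_i$ over $R[x]$.

For some $N\ge2$, all coefficients lie in $\mathbb R((t^{1/N}))$. This field equals $\mathbb R((s))$, where

$$s=s(t)=\Big(\frac t{1+t}\Big)^{1/N}.$$

Choose an integer $a\ge1$ such that $s^ah_i$ and $s^{2a}\lambda$ have coefficients in $\mathbb R[[s]]$. Let $H_i$ and $\lambda_1$ be their truncations modulo $s^{2a+1}$. Treating $s$ and $t$ as independent variables, define the real polynomial

$$G(s,t,x)=\sum_ig_i(x)|H_i(s,x)|^2+\lambda_1(s,x)(f(x)+t)=\sum_{\alpha\in\mathcal A}G_\alpha(s,t)x^\alpha.$$

Here $\mathcal A$ is a finite set containing $0$. Let $K=|\mathcal A|$.

After substituting $t=s^N/(1-s^N)$ we have $G\equiv-s^{2a}\pmod{s^{2a+1}}$, and the coefficients are rational functions of $s$ that are regular at $0$. So there is a real $t_0\in(0,1]$ such that

$$-G_0(s(t),t)-K\sum_{\alpha\ne0}|G_\alpha(s(t),t)|\ge\tfrac12s(t)^{2a}\qquad(0\le t\le t_0).\tag{9}$$

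### Step 2: replacing the root by polynomials

Let $\mu$ be the probability measure on $[0,1]$ with density proportional to $u^{1/N-1}(1-u)^{-1/N}$. Euler's hypergeometric integral gives

$$s(t)=\int\frac t{t+u}\,d\mu(u)\qquad(t>0).$$

Following Markov's classical approximation of such integrals, define polynomials of degree at most $m$ by

$$V(t)=\varepsilon^{-a-1}\frac{T_m(1+2t)}{T_m(1+2\varepsilon)},\qquad U(t)=t\int\frac{V(t)-V(-u)}{t+u}\,d\mu(u).$$

Let $\delta=2m^2\max_{[-1,0]}|V|$. Markov's inequality and the formula $U-sV=-\int\frac t{t+u}V(-u)\,d\mu(u)$ give

$$|U|,|V|\le\delta\ \text{ on }[-1,0],\qquad|U-sV|\le\delta\ \text{ on }[0,1].\tag{10}$$

Let $D=2a$, which bounds the degrees in $s$ of $H_i$ and $\lambda_1$. By (F3), $\delta\le4m^2\varepsilon^{-a-1}e^{-m\sqrt\varepsilon}$. So we can choose $m\le C\varepsilon^{-1/2}\log(1/\varepsilon)$ with

$$\delta\le\varepsilon^{2D(a+1)+2}.$$

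Put $\Gamma_\alpha(t)=V^{2D}G_\alpha(U/V,t)$. This is a form of degree $2D$ in $(U,V)$ whose coefficients are fixed polynomials in $t$. Substituting $t=-f(x)$ kills the term containing $\lambda_1$, and each $V^DH_i(U/V,x)$ is a vector of polynomials. Therefore

$$q:=\sum_\alpha\Gamma_\alpha(-f)\,x^\alpha\in\mathcal Q_{Cm}.$$

We claim that for small $\varepsilon$,

$$\Delta(t):=2\varepsilon-t-\Gamma_0(t)-K\sum_{\alpha\ne0}|\Gamma_\alpha(t)|\ge0\qquad(-1\le t\le t_0).\tag{11}$$

On $[-1,0]$, (10) gives $\Delta\ge2\varepsilon-C\delta\ge0$. On $[0,t_0]$, (10) gives $|\Gamma_\alpha-V^{2D}G_\alpha(s,t)|\le C\delta(1+V^{2D})$. Combined with (9), this yields

$$\Delta\ge2\varepsilon-t+\tfrac12s^{2a}V^{2D}-C\delta(1+V^{2D}).$$

- If $0\le t\le\varepsilon$, then $0<V\le\varepsilon^{-a-1}$. So $\Delta\ge\varepsilon-2C\varepsilon^2\ge0$.
- If $\varepsilon\le t\le t_0$, then $V\ge\varepsilon^{-a-1}$ and $s\ge\varepsilon/2$. So $\Delta\ge-1+\frac14(\varepsilon/2)^{2a}V^{2D}\ge-1+4^{-a-1}\varepsilon^{-2}\ge0$.

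This proves (11).

### Step 3: the certificate

Let $b(t)=(2\varepsilon-t-\Gamma_0(t))/K$. By (11), the polynomials $b$ and $b\pm\Gamma_\alpha$, for $\alpha\ne0$, are nonnegative on $[-1,t_0]$. With all univariate polynomials evaluated at $t=-f$, we have

$$f+2\varepsilon-q=b+\frac12\sum_{\alpha\ne0}\Big[(b+\Gamma_\alpha)(1-x^\alpha)+(b-\Gamma_\alpha)(1+x^\alpha)\Big].$$

By (F2), the right side is a combination, with sum-of-squares coefficients of degree at most $Cm$, of the products $p_1p_2$ with

$$p_1\in\{1,\ 1-f,\ t_0+f\},\qquad p_2\in\{1\}\cup\{1\pm x^\alpha:\alpha\in\mathcal A\setminus\{0\}\}.$$

These finitely many products do not depend on $\varepsilon$ and are strictly positive on $S$. By (F5) they lie in $\mathcal Q_C$. Hence $f+2\varepsilon\in\mathcal Q_{Cm}$, which is the upper bound.

### Sharpness

Take the constraints of Theorem 2(b) and $f=x^2-t^2$. Apply the argument of case (b) to $f+\varepsilon$ with $\eta=\sqrt{2\varepsilon}$. For small $\varepsilon$, this polynomial is at most $1$ on the two segments used there, and its value at $z$ is $-\eta^2/2\le-\eta^3$. So $f+\varepsilon\in\mathcal Q_k\subseteq\mathcal P_k$ forces $k\ge c\,\varepsilon^{-1/2}\log(1/\varepsilon)$. ∎
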